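\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\tikzset{vertex/.style={circle, draw, inner sep=2pt, minimum size=8pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\cc}{\mathbf c}

\title{A Symmetry on Unlabeled Graphs, by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fürnsinn, Gangl and Rubey used virtual species to show that the
  sibling number and the tuft number of an unlabeled connected graph
  have a symmetric joint distribution.  We give a short elementary
  proof, consisting of one contraction lemma and an induction on the
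  number of vertices.

  In a separate argument, we construct an explicit involution that
  swaps the two parameters, which solves a problem posed by the same
  authors.
\end{abstract}

\maketitle

\section{Introduction}
A symmetry need not be checked everywhere.  If two ways of sorting the
same finite set into boxes put equally many objects into every box but
one, then they also agree on the last box.  We show that this remark
accounts for a recently discovered symmetry on graphs.

Throughout, graphs are finite, simple, non-empty and \emph{connected},
and an \Dfn{unlabeled} object is an object considered up to
isomorphism.  The \Dfn{closed neighborhood} of a vertex consists of the
vertex and its neighbors.  Distinct vertices with equal closed
neighborhoods are \Dfn{siblings}, and a \Dfn{group} is a class,
possibly of size one, of the relation of having equal closed
neighborhoods.  A \Dfn{leaf} is a vertex with exactly one neighbor.  A
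vertex adjacent to a leaf is the \Dfn{root} of a \Dfn{tuft}, which
consists of this vertex and all leaves adjacent to it.

The \Dfn{sibling number} $s(G)$ is one less than the size of a largest
group of~$G$.  The \Dfn{tuft number} $t(G)$ is the largest number of
leaves with a common neighbor, or $0$ if there are no leaves.  The
following is the main theorem of~\cite{FGR}, where it is recorded as a
conjecture of Alexandersson and Rubey.

\begin{theorem}[Fürnsinn, Gangl and Rubey 2025]\label{thm:main}
  For every $n\geq 1$, the polynomial $\sum_G x^{s(G)}y^{t(G)}$, with
  $G$ ranging over the unlabeled connected graphs with $n$ vertices, is
  symmetric in $x$ and $y$.
\end{theorem}

For $n=4$, the star, the path, the cycle, the triangle with a leaf,
$K_4$ minus an edge and $K_4$ contribute $y^3$, $y$, $1$, $xy$, $x$ and
$x^3$, respectively.

Graphs without siblings and their complements go back to
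Sumner~\cite{Sumner}.  Read~\cite{Read} enumerated the latter, known as
mating graphs, by identifying vertices with the same neighbors.
Kilibarda~\cite{Kilibarda} proved bijectively that unlabeled connected
mating graphs and unlabeled connected leafless graphs are equinumerous
for $n\neq2$.  Gessel and Li~\cite{GL} used species to show that, among
unlabeled connected graphs with $n$ vertices, as many have $s(G)=0$ as
have $t(G)=0$.  The proof in~\cite{FGR}, the only earlier proof of
Theorem~\ref{thm:main} known to us, extends their method.  It
establishes a functional equation for a species of three sorts, bounds
the tufts by substituting a virtual species built from the
combinatorial logarithm, and evaluates the result by means of cycle
index series.

From these works we keep the idea of contracting siblings and removing
leaves.  However, we only contract pieces of two fixed sizes, and we
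mark the resulting vertices with two new colors.  Every graph that
violates given bounds on $s$ and $t$ then turns into a smaller colored
graph whose unmarked vertices obey them.  Induction takes care of these
graphs, and the graphs that obey the bounds form the last box.  No
species, cycle indices or generating series are needed.  The argument
is close in spirit to the sieve-equivalence of Cohen~\cite{Cohen},
Remmel~\cite{Remmel} and Wilf~\cite{Wilf} for integer partitions, where
only the sizes of disjoint forbidden patterns matter.

The same induction gives more.  For $a\geq 2$ and a graph $G$ with at
least three vertices, let $\sigma_a(G)$ be the sum of
$\lfloor |C|/a\rfloor$ over all groups $C$, and let $\tau_a(G)$ be the
number of tufts with at least $a$ vertices, the root included.  As
in~\cite{FGR}, the \Dfn{reduction} of $G$ is what remains when we
alternately delete all leaves and shrink every group to one vertex,
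until nothing changes.  We let $K_1$ and $K_2$ reduce to~$K_1$.

\begin{theorem}\label{thm:refined}
  Let $a,b\geq 2$ and $n\geq 3$.  The pairs $(\sigma_a,\tau_b)$ and
  $(\tau_a,\sigma_b)$ have the same distribution on the unlabeled
  connected graphs with $n$ vertices and a given reduction.
\end{theorem}

Looking only at the value $(0,0)$, we recover~\cite[Thm.~3]{FGR}, which
says that Theorem~\ref{thm:main} remains true when the reduction is
prescribed.  Finally, we provide the bijection asked for in~\cite{FGR}.

\begin{theorem}\label{thm:involution}
  There is an explicit involution on the unlabeled connected graphs
  with $n$ vertices that swaps $s$ and $t$ and preserves the reduction.
\end{theorem}

\medskip

{\bf Outline.}  Section~\ref{sec:decomposition} contains the
contraction lemma, and Section~\ref{sec:symmetry} the induction.
Together they are the complete proof of Theorem~\ref{thm:main}.  The
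remaining two sections are supplements: Theorem~\ref{thm:refined} is
proved in Section~\ref{sec:refined}, and Theorem~\ref{thm:involution}
in Section~\ref{sec:involution}.  None of the proofs depends on a
result from the literature.

\section{A Decomposition of Colored Graphs}\label{sec:decomposition}
We begin with the observation, also made in~\cite{FGR}, that siblings
and tufts do not overlap.

\begin{lemma}\label{lem:disjoint}
  In a graph with at least three vertices, no root is a leaf, and no
  vertex of a tuft has a sibling.  Hence the tufts and the groups of
  size at least two are pairwise disjoint.
\end{lemma}
\begin{proof}
  Let $u$ be a leaf with neighbor $v$.  By connectivity, $v$ has a
  second neighbor, so it is neither a leaf nor a sibling of $u$.  No
  third vertex has $u$ in its closed neighborhood, so no third vertex
  is a sibling of $u$ or of~$v$.
\end{proof}

In a \Dfn{colored graph}, each vertex is either white or has one of the
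colors $1,\dots,r$, for some $r\geq0$.  Adjacent vertices may have the
same color, and isomorphisms must preserve colors.  Siblings, leaves,
groups and tufts are those of the underlying graph.  The \Dfn{content}
is $(w;\cc)=(w;c_1,\dots,c_r)$ if there are $w$ white vertices and
$c_i$ vertices of color~$i$.

Fix $a,b\geq 2$.  A \Dfn{block} is a set of white vertices of one of
two kinds:
\begin{itemize}
\item a \Dfn{sibling block} consists of $a$ mutual siblings,
\item a \Dfn{tuft block} consists of a vertex and $b-1$ leaves adjacent
  to it.
\end{itemize}
Let $f_{a,b}(w;\cc)$ be the number of unlabeled colored graphs of
content $(w;\cc)$ that contain no block, and let $g(w;\cc)$ be the
number of all unlabeled colored graphs of this content.  Both are zero
if $w<0$.

\begin{lemma}[Contraction Lemma]\label{lem:contraction}
  If $w+c_1+\dots+c_r\geq 3$, then
  \[
    g(w;\cc)=\sum_{k,\ell\geq 0} f_{a,b}(w-ka-\ell b;\,\cc,k,\ell).
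  \]
\end{lemma}
\begin{proof}
  A \Dfn{packing} is a set of pairwise disjoint blocks.  It is
  \Dfn{maximal} if no block can be added.  We show that both sides
  count the unlabeled pairs $(G,P)$, where $G$ has content $(w;\cc)$
  and $P$ is a maximal packing of~$G$.

  \emph{The left-hand side.}  A sibling block lies in a group, and a
  tuft block lies in a tuft and contains its root.  By
  Lemma~\ref{lem:disjoint}, a maximal packing therefore consists of
  $\lfloor m/a\rfloor$ blocks from each group with $m$ white vertices,
  and one block from each tuft that contains a block.  Any permutation
  of the white vertices of a group, or of the white leaves of a tuft,
  is an automorphism of $G$.  So $G$ has exactly one maximal packing up
  to automorphism.

  \emph{The right-hand side.}  Call the new colors $r+1$ and $r+2$ red
  and blue.  Let $P$ be any packing of $G$, with $k$ sibling blocks and
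  $\ell$ tuft blocks.  In each sibling block of $P$, delete all
  vertices but one and color that one red.  In each tuft block of $P$,
  delete the leaves and color the root blue; see
  Figure~\ref{fig:contraction}.  The result $H$ is connected and has
  content $(w-ka-\ell b;\cc,k,\ell)$.

  Conversely, given any $H$ of this content, replace the red vertices
  one after another by cliques of $a$ white vertices, each joined to
  all neighbors of the replaced vertex.  Then make each blue vertex
  white and attach $b-1$ white leaves to it.  This produces a graph of
  content $(w;\cc)$ with a packing, and the two constructions are
  mutually inverse on isomorphism classes.

  It remains to see that $P$ is maximal if and only if $H$ contains no
  block.  The white vertices of $H$ are the white vertices of $G$ not
  covered by $P$.  The neighborhood in $G$ of such a vertex arises from
  its neighborhood in $H$ by replacing each red vertex with its block.
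  Thus, two white vertices $u,v$ of $H$ are siblings in $H$ if and only
  if they are siblings in $G$, and $v$ is the only neighbor of $u$ in
  $H$ if and only if it is so in $G$.  Hence the blocks of $H$ are
  exactly the blocks of $G$ that can be added to~$P$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \node[vertex] (u1) at (0,.6) {};
    \node[vertex] (u2) at (0,-.6) {};
    \node[vertex] (u3) at (.7,0) {};
    \node[vertex] (v) at (2,0) {};
    \node[vertex] (l1) at (3,.28) {};
    \node[vertex] (l2) at (3,-.28) {};
    \node[vertex] (l3) at (2,-1) {};
    \draw (u1)--(u2)--(u3)--(u1)--(v)--(u2) (u3)--(v)--(l1) (l2)--(v)--(l3);
    \draw[dashed, rounded corners] (-.3,-.9) rectangle (.3,.9);
    \draw[dashed, rounded corners] (1.7,-.55) rectangle (3.3,.55);
    \node at (4.4,0) {$\longleftrightarrow$};
    \node[vertex, fill=red!70, label=above:{\small red}] (R) at (5.6,.6) {};
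    \node[vertex] (W) at (5.6,-.6) {};
    \node[vertex, fill=blue!70, label=above:{\small blue}] (B) at (7,0) {};
    \node[vertex] (L) at (7,-1) {};
    \draw (B)--(R)--(W)--(B)--(L);
  \end{tikzpicture}
  \caption{A maximal packing for $a=2$ and $b=3$, and the corresponding
    colored graph without blocks.}
  \label{fig:contraction}
\end{figure}

\section{Symmetry by Induction}\label{sec:symmetry}
The left-hand side in the Contraction Lemma does not depend on $a$ and
$b$.  In this section, we turn this into the desired symmetry.

\begin{proposition}\label{prop:symmetry}
  We have $f_{a,b}(w;\cc)=f_{b,a}(w;\cc)$ for all $a,b\geq 2$ and every
  content $(w;\cc)$.
\end{proposition}
\begin{proof}
  We use induction on the number $n$ of vertices, for all numbers of
  colors at once.  A graph with $n\leq 2$ contains a block if and only
  if it is an entirely white $K_2$ and $2\in\{a,b\}$.  This condition
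  is symmetric in $a$ and~$b$.

  For $n\geq 3$, we apply Lemma~\ref{lem:contraction} to $(a,b)$ and to
  $(b,a)$, and obtain
  \begin{equation}\label{eq:twice}
    \sum_{k,\ell\geq0} f_{a,b}(w-ka-\ell b;\,\cc,k,\ell)
    =\sum_{k,\ell\geq0} f_{b,a}(w-ka-\ell b;\,\cc,\ell,k).
  \end{equation}
  For $(k,\ell)\neq(0,0)$, the two terms indexed by $(k,\ell)$ count
  graphs with $n-k(a-1)-\ell(b-1)<n$ vertices.  Swapping the names of
  the last two colors does not change a count, so these terms are equal
  by induction.  Cancelling them leaves
  $f_{a,b}(w;\cc,0,0)=f_{b,a}(w;\cc,0,0)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $F(i,j)$ count the unlabeled graphs with $n$ vertices,
  $s(G)\leq i$ and $t(G)\leq j$.  It vanishes if $i$ or $j$ is
  negative.  Otherwise, regarding all vertices as white, we have
  $F(i,j)=f_{i+2,j+2}(n)$.  So $F$ is symmetric by
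  Proposition~\ref{prop:symmetry}, and hence so is the number
  \[
    F(i,j)-F(i-1,j)-F(i,j-1)+F(i-1,j-1)
  \]
  of graphs with $s(G)=i$ and $t(G)=j$.
\end{proof}

\section{A Refinement of the Symmetry}\label{sec:refined}
To keep track of the reduction, we need to know that it does not depend
on the order of the deletions.  This is stated in~\cite[Sec.~6]{FGR};
we prove it with Newman's diamond argument~\cite{Newman}.  Call a
vertex \Dfn{removable} if it is a leaf or has a sibling.

\begin{lemma}\label{lem:reduction}
  Deleting a removable vertex does not change the reduction, up to
  isomorphism.
\end{lemma}
\begin{proof}
  The reduction is one way of deleting removable vertices, one at a
  time, until none is left.  We show by induction on the number of
  vertices that all ways of doing so give isomorphic results.  Let
  $u\neq v$ be two possible first choices in $G$.  If they are
  siblings, then $G-u\cong G-v$.  Otherwise $G$ has at least three
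  vertices, so roots are not removable by Lemma~\ref{lem:disjoint}, and
  neither of $u,v$ is a leaf attached to the other.  Each of them
  therefore stays removable when the other is deleted, and both $G-u$
  and $G-v$ lead to the same result as $G-u-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
  In the proof of Lemma~\ref{lem:contraction}, $H$ arises from $G$ by
  successively deleting removable vertices.  By
  Lemma~\ref{lem:reduction}, the proofs of Lemma~\ref{lem:contraction}
  and Proposition~\ref{prop:symmetry} thus remain valid if $f_{a,b}$
  and $g$ only count colored graphs whose underlying graph has the
  given reduction.  In particular, \eqref{eq:twice} holds term by term.

  A maximal packing of an entirely white graph $G$ has $\sigma_a(G)$
  sibling blocks and $\tau_b(G)$ tuft blocks.  So, for $w=n$ and $r=0$,
  the term indexed by $(k,\ell)$ counts the graphs with
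  $(\sigma_a,\tau_b)=(k,\ell)$ on the left of~\eqref{eq:twice}, and
  those with $(\tau_a,\sigma_b)=(k,\ell)$ on the right.
\end{proof}

\section{An Explicit Involution}\label{sec:involution}
In this section, we encode graphs in such a way that the symmetry
becomes an exchange of two letters.  The first step of the encoding is
the decorated graph of~\cite[Sec.~10]{FGR}.  As noted there, the
exchange does not yet work at that stage.  Two further steps repair it.

In a \Dfn{tagged graph}, every vertex carries one tag: $S_k$ with
$k\geq0$, or $T_k$ or $U_k$ with $k\geq1$.  We speak of $S$-, $T$- and
$U$-vertices.  The tags $S_k$ and $T_k$ have \Dfn{weight} $k+1$, and
$U_k$ has weight $k+2$.  For a tagged graph, let $s$ be the largest
index of an $S$- or $U$-tag and $t$ the largest index of a $T$-tag, or
$0$ if there is no such tag.  Fix $n\geq3$.  We consider three sets of
unlabeled tagged graphs of total weight~$n$, defined as follows.
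\begin{itemize}
\item[$\mathcal A$:] There is no $U$-vertex, no two $S$-vertices are
  siblings, and every leaf tagged $S_0$ is adjacent to a vertex tagged
  $S_k$ with $k\geq 1$.
\item[$\mathcal B$:] The graph is not a single $U$-vertex, no two
  $S$-vertices are siblings, and every leaf tagged $S_0$ is adjacent to
  a $U$-vertex.
\item[$\mathcal C$:] There is no $U$-vertex, no two vertices tagged
  $S_0$ are siblings, and no leaf is tagged $S_0$.
\end{itemize}
Exchanging $S_k$ and $T_k$ for all $k\geq 1$ is an involution on
$\mathcal C$ that swaps $s$ and~$t$.  We will transport it to graphs
via $\mathcal B$ and $\mathcal A$.

This requires a map $\phi$ on finite multisets $M$ of $S$- and $U$-tags
with at most one $S$-tag.  It fixes $\emptyset$ and $\{S_0\}$.  For any
other $M$, let $m\geq 1$ be the largest index, and let $N$ be the total
weight of the copies of $U_m$ and of the $S$-tag, if there is one.
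Write
\[
  N=(m+1)+2q+\varepsilon,\qquad q\geq0,\quad\varepsilon\in\{0,1\}.
\]
To obtain $\phi(M)$, replace the tags contributing to $N$ by one $S_m$,
together with $q$ copies of $S_1$ and $\varepsilon$ copies of $S_0$,
and replace each $U_k$ with $k<m$ by $S_{k+1}$.  In particular,
\begin{equation}\label{eq:small}
  \phi(\{S_k\})=\{S_k\}\quad\text{and}\quad\phi(\{U_k\})=\{S_0,S_k\}.
\end{equation}

\begin{lemma}\label{lem:phi}
  The map $\phi$ is a bijection onto the finite multisets of $S$-tags
  with at most one $S_0$.  It preserves the total weight and the
  largest index.
\end{lemma}
\begin{proof}
  Fix $m\geq1$.  Dividing $N$ by $m+2$ recovers the number of copies of
  $U_m$ as the quotient, and the weight of the $S$-tag, or $0$, as the
  remainder.  The index $m$ actually occurs if and only if $N\geq m+1$.
  So a multiset $M$ with largest index $m$ amounts to a free choice of
  $N-(m+1)\geq0$ and of the multiplicities of $U_1,\dots,U_{m-1}$.

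  In a target multiset with largest index $m$, set one $S_m$ aside.
  The rest amounts to a free choice of the total weight
  $2q+\varepsilon\geq 0$ of the tags $S_1$ and $S_0$ and of the
  multiplicities of $S_2,\dots,S_m$.  The map $\phi$ identifies these
  choices, and $U_k$ has the same weight as $S_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
  For $n\leq2$, take the identity.  For $n\geq 3$, it suffices to give
  bijections
  \[
    \{\text{unlabeled graphs with $n$ vertices}\}
    \to\mathcal A\to\mathcal B\to\mathcal C
  \]
  preserving $s$, $t$ and the reduction of the underlying graph.  The
  maps below preserve $s$ and $t$ by construction.  They only add and
  delete removable vertices, so they preserve the reduction by
  Lemma~\ref{lem:reduction}.

  \emph{From graphs to $\mathcal A$.}  By Lemma~\ref{lem:disjoint}, the
  tufts and the groups outside the tufts partition the vertices.
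  Shrink each tuft with $k$ leaves to its root, tagged $T_k$, and each
  of these groups, of size $k+1$ say, to one vertex tagged $S_k$.  In
  the other direction, expand each $S_k$ to $k+1$ mutual siblings and
  attach $k$ leaves to each $T_k$.  The expanded vertices are the parts
  of the above partition if and only if no two $S$-vertices were
  siblings and there are no leaves besides the attached ones.  By
  Lemma~\ref{lem:disjoint}, a further leaf can only come from a vertex
  tagged $S_0$, and it arises exactly when this vertex was a leaf whose
  neighbor was tagged $S_0$ or $T_k$.  This gives the conditions
  defining~$\mathcal A$.

  \emph{From $\mathcal A$ to $\mathcal B$.}  At each vertex adjacent to
  a leaf tagged $S_0$, delete one such leaf and change the tag of the
  vertex from $S_k$ to $U_k$.  Only $U$-vertices lose a neighbor, so no
  two $S$-vertices become siblings and no $S$-vertex becomes a leaf.  A
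  single $U$-vertex could only come from a pair of sibling
  $S$-vertices.  Hence the result is in $\mathcal B$.

  Conversely, attach a leaf tagged $S_0$ to each vertex tagged $U_k$,
  and retag that vertex $S_k$.  If anything changes, the result has at
  least three vertices, so the new leaves and their neighbors have no
  siblings by Lemma~\ref{lem:disjoint}.  All other vertices keep their
  neighborhoods.  Thus the result is in $\mathcal A$, and the neighbors
  of its leaves tagged $S_0$ are exactly the former $U$-vertices.  So
  the two maps are mutually inverse.

  \emph{From $\mathcal B$ to $\mathcal C$.}  Shrinking every group to
  one vertex and recording its tags identifies a tagged graph, up to
  isomorphism, with a graph $D$ without siblings that carries a
  non-empty multiset of tags at each vertex.  Apply $\phi$ to each of
  these multisets, leaving $D$ and the $T$-tags alone.  By
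  Lemma~\ref{lem:phi}, this is a weight-preserving bijection from the
  tagged graphs in which no two $S$-vertices are siblings to those
  without $U$-vertices in which no two vertices tagged $S_0$ are
  siblings.

  Except in $K_2$, a leaf and its neighbor are groups of size one.
  Therefore, a graph of weight $n$ in the domain lies outside
  $\mathcal B$ if and only if, for some~$k$,
  \begin{enumerate}
  \item[(i)] a leaf of $D$ carries $\{S_0\}$ and its neighbor carries
    $\{S_k\}$ or $\{T_k\}$, or
  \item[(ii)] $D$ is a single vertex carrying $\{S_0,T_k\}$ or
    $\{U_k\}$.
  \end{enumerate}
  The graphs in the image that lie outside $\mathcal C$ have the same
  description, with $\{S_0,S_k\}$ in place of $\{U_k\}$.
  By~\eqref{eq:small} and the injectivity of $\phi$, the excluded
  graphs correspond to each other.  So $\mathcal B$ is mapped
  onto~$\mathcal C$.
\end{proof}

\begin{example}
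  Attach two leaves to a vertex of degree two in $K_4$ minus an edge,
  so that $(s,t)=(1,2)$.  This graph becomes the path with tags
  $S_0,S_1,T_2$ in $\mathcal A$, the edge with tags $U_1,T_2$ in
  $\mathcal B$, and the triangle with tags $S_0,S_1,T_2$ in
  $\mathcal C$.  The exchange gives the triangle with tags
  $S_0,T_1,S_2$.  Going back, we find the edge with tags $U_2,T_1$ and
  then the path with tags $S_0,S_2,T_1$.  Its expansion is $K_5$ minus
  an edge, with a leaf attached to a vertex of degree three, and has
  $(s,t)=(2,1)$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Cohen}
D.~I.~A. Cohen, \emph{PIE-sums: a combinatorial tool for partition
  theory}, J. Combin. Theory Ser.~A \textbf{31} (1981), 223--236.

\bibitem{FGR}
F.~Fürnsinn, M.~Gangl and M.~Rubey, \emph{Unexpectedly, a symmetry on
  unlabeled graphs}, arXiv:2505.03665 (2025).  Numbering refers to the
revised version.

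\bibitem{GL}
I.~M. Gessel and J.~Li, \emph{Enumeration of point-determining graphs},
J. Combin. Theory Ser.~A \textbf{118} (2011), 591--612.

\bibitem{Kilibarda}
G.~Kilibarda, \emph{Enumeration of unlabelled mating graphs}, Graphs
Combin. \textbf{23} (2007), 183--199.

\bibitem{Newman}
M.~H.~A. Newman, \emph{On theories with a combinatorial definition of
  ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem{Read}
R.~C. Read, \emph{The enumeration of mating-type graphs}, Report CORR
89-38, University of Waterloo, 1989.

\bibitem{Remmel}
J.~B. Remmel, \emph{Bijective proofs of some classical partition
  identities}, J. Combin. Theory Ser.~A \textbf{33} (1982), 273--286.

\bibitem{Sumner}
D.~P. Sumner, \emph{Point determination in graphs}, Discrete Math.
\textbf{5} (1973), 179--187.

\bibitem{Wilf}
H.~S. Wilf, \emph{Identically distributed pairs of partition
  statistics}, S\'em. Lothar. Combin. \textbf{44} (2000), Art.~B44c.

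\end{thebibliography}
\end{document}
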